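# The Intersection Product on a Fan via an Orthogonal Splitting

Claude

*Autonomous unpublished manuscript*

## Introduction

The intersection cohomology sheaf $\mathcal E$ of a possibly non-rational fan was introduced in [BBFK₁] and [BreLu₁]. Both articles prove Poincaré duality, but choices enter their pairings. Once Karu had proved the Hard Lefschetz theorem [Ka₁], the pairing was shown to be canonical, by Bressler and Lunts [BreLu₂] with derived categories and by Fieseler [Fi] without them. The full version of [Fi] is [BBFK₂]. Later work, such as [Ka₂] and [MaWo], relies on these two treatments. In both, one constructs a duality functor, shows that it preserves perverse sheaves, proves biduality, and concludes from the classification of perverse sheaves that $\mathcal E$ is self-dual.

This note gives a proof that needs none of these steps. The notation is explained in Sections 0 and 1.

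**Main Theorem:** *Let $\Delta$ be a quasi-convex fan in an $n$-dimensional real vector space with a volume form. Let $\Sigma$ be a simplicial refinement of $\Delta$, and $\mathcal P$ the sheaf on $\Delta$ of $\Sigma$-piecewise polynomial functions.*

*(a) There is a homomorphism $i:\mathcal E\to\mathcal P$ which is the identity at the zero cone. For every such $i$,*
$$E_\Delta\times E_{(\Delta,\partial\Delta)}\longrightarrow A[-2n],\qquad \langle f,g\rangle:=\int_\Sigma i(f)\,i(g),$$
*is a dual pairing of finitely generated free $A$-modules.*

*(b) The pairing depends neither on $\Sigma$ nor on $i$, and it is compatible with arbitrary refinements. A homomorphism between two copies of $\mathcal E$ is determined by its value at the zero cone.*

For (a), we show that $i(\mathcal E)$ is an *orthogonal* direct summand of $\mathcal P$, so that it inherits duality from the simplicial case. For (b), we show that the difference of two local pairings has no poles and has negative degree on generators. Both arguments rest on one formula: the residue along a facet of the integral over a cone is the integral over that facet.

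Two results are quoted. Part (a) uses Reisner's criterion for face rings, which replaces the cellular complexes and freeness theorems of [BBFK₁]. Part (b) also uses Hard Lefschetz in dimensions $<n$, just as [Fi] does, so the proof fits into Karu's induction. It is complete at the end of Section 3. In Section 4 we identify the pairing with that of [Fi] and obtain the theorems on the dual sheaf as corollaries.

Several ingredients are known. The integral is Brion's [Bri], and its use on a simplicial refinement comes from [BBFK₁] and [Ka₁]. Lemmas 0.1 and 3.3 and the simplicial duality 1.3 are standard; we include their proofs. That restriction in a dual sheaf is a kind of residue is remarked in [BBFK₂]. Theorem 3.2 is a variant of the degree argument in [Fi, 3.1], phrased like the characterization of the canonical form of a polytope by its residues [ABL]. The principle behind Theorem 2.1, that a summand of multiplicity one inherits a non-degenerate form, is familiar from hermitian categories [QSS] and Soergel bimodules [EW]. The contribution here is the direct proof of 2.1 by residues, which makes a prior duality theory unnecessary.

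## 0. Preliminaries

We write $A:=S(V^*)$ for the polynomial ring of the $n$-dimensional real vector space $V$, with linear forms in degree $2$. For a graded module $M$, put $\overline M:=M/A^{>0}M$. Cones are strictly convex and polyhedral. A cone $\sigma$ has linear span $V_\sigma$, polynomial ring $A_\sigma:=S(V_\sigma^*)$ and field of rational functions $Q_\sigma$. Its proper faces form the fan $\partial\sigma$, and $\tau<_1\sigma$ means that $\tau$ is a facet. The zero cone is $o$.

A *sheaf* $\mathcal F$ on a fan $\Delta$ consists of finitely generated graded $A_\sigma$-modules $F_\sigma$ with transitive restriction maps $F_\sigma\to F_\tau$ for $\tau\le\sigma$. Restrictions and sheaf homomorphisms are $A$-linear of degree $0$. For subfans $\Lambda_0\subset\Lambda$, the module of compatible families $(f_\sigma)_{\sigma\in\Lambda}$ is $F_\Lambda$, and those vanishing on $\Lambda_0$ form $F_{(\Lambda,\Lambda_0)}$. As in [Fi], we call $\mathcal F$ *perverse* if each $F_\sigma$ is free over $A_\sigma$ and maps onto $F_{\partial\sigma}$.

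The *intersection cohomology sheaf* $\mathcal E$ is a perverse sheaf with $E_o=\mathbb R$ such that $\overline E_\sigma\to\overline E_{\partial\sigma}$ is bijective for all $\sigma\ne o$. It is built recursively by taking a minimal free cover of $E_{\partial\sigma}$ as $E_\sigma$. A homomorphism between sheaves with stalk $\mathbb R$ at $o$ is *normalized* if it is the identity there.

**0.1 Lemma:** *(a) If $\mathcal F,\mathcal G$ are perverse and $F_o=G_o=\mathbb R$, there is a normalized homomorphism $\mathcal F\to\mathcal G$.*

*(b) Every normalized endomorphism $u$ of $\mathcal E$ is an automorphism.*

**Proof:** We use induction on $\dim\sigma$. For (a), the map $F_\sigma\to F_{\partial\sigma}\to G_{\partial\sigma}$ lifts to $G_\sigma$, since $F_\sigma$ is free and $G_\sigma\to G_{\partial\sigma}$ is onto. For (b), if $u$ is bijective on $E_{\partial\sigma}$, it is bijective on $\overline E_\sigma$. So $u_\sigma$ is onto by Nakayama's lemma, and hence bijective, the graded pieces being finite-dimensional. ∎

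In particular, any two copies of $\mathcal E$ are related by a normalized isomorphism.

Suppose that all maximal cones of $\Delta$ have dimension $n$; they form the set $\Delta^n$. A *wall* is a cone of dimension $n-1$. The walls lying in exactly one $n$-cone generate a fan $\partial\Delta$, whose support is the topological boundary of the support $|\Delta|$. The fan $\Delta$ is *quasi-convex* if this boundary is empty or a real homology manifold. The condition depends only on $|\Delta|$, and it holds for any subdivision of a cone $\sigma$, viewed in $V_\sigma$.

A *dual pairing* $M\times N\to A[-2n]$ is an $A$-bilinear map to $A$ of degree $-2n$ which identifies each of the finitely generated free modules $M,N$ with the dual of the other.

Finally we define residues. Let $\omega$ be the given volume form on $V$. Choose volume forms $\omega_\sigma$ on all the $V_\sigma$, with $\omega_\sigma=\omega$ if $\dim\sigma=n$. On the zero space we always take the form $1$. For $\tau<_1\sigma$ there is a unique $h_\tau^\sigma\in V_\sigma^*$ which vanishes on $\tau$, is non-negative on $\sigma$, and satisfies $\omega_\sigma=\pm h^\sigma_\tau\wedge\omega_\tau$. Put $h_\sigma:=\prod_{\tau<_1\sigma}h^\sigma_\tau$, so that $h_\sigma F_\sigma\subset F_{(\sigma,\partial\sigma)}$ for every sheaf. For $r\in h_\sigma^{-1}A_\sigma$ set
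$$\operatorname{res}_\tau r:=(h^\sigma_\tau\, r)|_{V_\tau}\in Q_\tau .$$
The factors of $h_\sigma$ are pairwise coprime, so $r$ is a polynomial if all its residues vanish.

## 1. The Simplicial Case

Let $\Sigma$ be a quasi-convex simplicial fan in $V$. Let $A_\Sigma$ be its algebra of continuous piecewise polynomial functions, and $A_{(\Sigma,\partial\Sigma)}$ the ideal of those vanishing on $|\partial\Sigma|$. We regard $f\in A_\Sigma$ as a family of polynomials $(f_\gamma)_{\gamma\in\Sigma^n}$.

Choose a generator $v_\rho$ of each ray $\rho$. Let $x_\rho$ be the piecewise linear function which is $1$ at $v_\rho$ and $0$ on the other rays. On each cone, $f$ is a unique polynomial in the $x_\rho$ belonging to its rays, and the coefficient of a monomial is the same on all cones containing the rays involved. Thus the piecewise polynomials on any simplicial fan form its face ring, with generators $x_\rho$ (cf. [Bi]). For $\delta\in\Sigma$, the monomial $x_\delta:=\prod_{\rho\le\delta}x_\rho$ vanishes on every cone not containing $\delta$.

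**1.1 Definition:** *For $\gamma\in\Sigma^n$ with ray generators $v_1,\dots,v_n$ and dual basis $x_1,\dots,x_n$, put $\Phi_\gamma:=|\omega(v_1,\dots,v_n)|\,x_1\cdots x_n$. The* **integral** *of a family of polynomials $f=(f_\gamma)$ is the rational function*
$$\int_\Sigma f:=\sum_{\gamma\in\Sigma^n}\frac{f_\gamma}{\Phi_\gamma}.$$

The integral does not depend on the scaling of the $v_\rho$, and it lowers degrees by $2n$. Its poles are simple and lie along hyperplanes. They are computed as follows.

**1.2 Lemma:** *Let $H=\ker h$ be a hyperplane, with a volume form $\omega_H$ such that $\omega=\pm h\wedge\omega_H$. Then*
$$\Bigl(h\int_\Sigma f\Bigr)\Big|_H=\sum_{\delta<_1\gamma,\ \delta\subset H}\varepsilon_\gamma\,\frac{f_\gamma|_H}{\Phi_\delta},$$
*where $\gamma\in\Sigma^n$, the sign $\varepsilon_\gamma$ is that of $h$ in the interior of $\gamma$, and $\Phi_\delta$ is formed with $\omega_H$. For $f\in A_\Sigma$, only the walls $\delta\in\partial\Sigma$ contribute.*

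**Proof:** If $\gamma$ has no facet in $H$, then $h$ does not divide $\Phi_\gamma$, and $\gamma$ contributes zero. Otherwise let $v_2,\dots,v_n$ span the facet $\delta\subset H$. Then $h=h(v_1)x_1$ and $|\omega(v_1,\dots,v_n)|=|h(v_1)|\,|\omega_H(v_2,\dots,v_n)|$, whence $(\Phi_\gamma/h)|_H=\varepsilon_\gamma\Phi_\delta$. For continuous $f$, the two terms belonging to an interior wall cancel. ∎

**1.3 Proposition:** *The map $(f,g)\mapsto\int_\Sigma fg$ is a dual pairing $A_\Sigma\times A_{(\Sigma,\partial\Sigma)}\to A[-2n]$.*

**Proof:** *Freeness.* Reisner's criterion [Re] says that a face ring over $\mathbb R$ is Cohen–Macaulay if and only if the link of every face, including the empty one, has no reduced real homology below its dimension. As $A_\Sigma$ is finitely generated and torsion-free over $A$, it is then a free $A$-module.

The link $X$ of $\delta\in\Sigma$ is a full-dimensional subpolyhedron of the sphere $S^d$ of $V/V_\delta$. We may assume $d\ge1$ and $X\ne S^d$. Let $X'$ be the closure of its complement. Then $Y:=X\cap X'$ is the link of $\delta$ in $\partial\Sigma$, so by quasi-convexity it has the homology of $S^{d-1}$. Since $X$ and $X'$ are proper subpolyhedra, $H_d(X)=H_d(X')=0$. The Mayer–Vietoris map $H_d(S^d)\to\widetilde H_{d-1}(Y)$ is therefore injective, hence bijective. The same sequence now shows that $X$ is acyclic.

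*Duality.* By 1.2 the pairing has no poles, so it defines a map $A_{(\Sigma,\partial\Sigma)}\to\operatorname{Hom}_A(A_\Sigma,A)$. It remains to show that this map is bijective. Let $\lambda:A_\Sigma\to A$ be $A$-linear. Since $A_\Sigma$ contains the $x_\gamma$, it has full rank in $\bigoplus_{\gamma\in\Sigma^n}A$. Hence
$$\lambda(f)=\sum_{\gamma\in\Sigma^n} \frac{f_\gamma\, g_\gamma}{\Phi_\gamma}$$
with unique rational functions $g_\gamma$. Taking $f=x_\gamma$ shows that $g_\gamma$ is a polynomial. Next take $f=x_\delta$ for a wall $\delta$, and apply 1.2 with $H=V_\delta$. As $\lambda(x_\delta)$ has no pole, we get $g_\gamma|_\delta=g_{\gamma'}|_\delta$ if $\delta$ lies in two cones $\gamma,\gamma'\in\Sigma^n$, and $g_\gamma|_\delta=0$ if it lies only in $\gamma$.

So if we attach the polynomial $0$ to $V\setminus|\Sigma|$, the polynomials on the two sides of any wall agree on it. Now let $v$ be a common point of any two $n$-cones $\gamma,\gamma'$. A generic segment from $\gamma$ to $\gamma'$ close to $v$ avoids the cones of codimension $\ge2$ and crosses only walls containing $v$. Hence $g_\gamma(v)=g_{\gamma'}(v)$, and $(g_\gamma)\in A_{(\Sigma,\partial\Sigma)}$. ∎

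## 2. The Orthogonal Splitting

Let $\Delta$ be any fan and $\Sigma$ a simplicial refinement, for instance a barycentric one. For $\sigma\in\Delta$, let $P_\sigma$ be the algebra of $\Sigma$-piecewise polynomials on $\sigma$. These form a perverse sheaf $\mathcal P$ with $P_o=\mathbb R$. Indeed, $P_\sigma$ is free by 1.3, and it maps onto $P_{\partial\sigma}$ because the $x_\rho$ generate that algebra.

Integrating $fg$ over the subdivided cone $\sigma$, with respect to $\omega_\sigma$, gives a symmetric bilinear form $(f,g)_\sigma$ on $P_\sigma$. Over the field $Q_\sigma$ it is diagonal with entries $1/\Phi_\gamma$, hence non-degenerate. By 1.2, its values lie in $h_\sigma^{-1}A_\sigma$, and
$$\operatorname{res}_\tau\,(f,g)_\sigma=(f|_\tau,\,g|_\tau)_\tau\qquad\text{for }\tau<_1\sigma.\tag{R}$$

**2.1 Theorem:** *Every normalized homomorphism $i:\mathcal E\to\mathcal P$ is injective, and there is a decomposition of sheaves*
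$$\mathcal P=i(\mathcal E)\oplus\mathcal K$$
*which is orthogonal for each of the forms $(\,,\,)_\sigma$.*

**Proof:** By 0.1(a) there is a normalized $p:\mathcal P\to\mathcal E$. Put $e:=ip$. Being a sheaf endomorphism, $e$ preserves $P_{(\sigma,\partial\sigma)}$. By 1.3 it therefore has an adjoint $e^*_\sigma:P_\sigma\to P_\sigma$ of degree $0$:
$$(e^*_\sigma f,\,g)_\sigma=(f,\,eg)_\sigma .$$
This identity holds at first for $g\in P_{(\sigma,\partial\sigma)}$. Applying it to $h_\sigma g$ gives it for all $g\in P_\sigma$. Taking residues along a facet $\tau$, we obtain from (R)
$$\bigl((e^*_\sigma f)|_\tau,\ g|_\tau\bigr)_\tau=\bigl(f|_\tau,\ e(g|_\tau)\bigr)_\tau=\bigl(e^*_\tau(f|_\tau),\ g|_\tau\bigr)_\tau .$$
Here $g|_\tau$ is an arbitrary element of $P_\tau$, so $(e^*_\sigma f)|_\tau=e^*_\tau(f|_\tau)$. Thus $e^*$ is an endomorphism of the *sheaf* $\mathcal P$, and it is normalized.

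By 0.1(b), $pe^*i$ is an automorphism of $\mathcal E$. Hence $i$ is injective, $pe^*$ is onto, and
$$\mathcal P=i(\mathcal E)\oplus\mathcal K\qquad\text{with}\quad\mathcal K:=\ker(pe^*).$$
Over $Q_\sigma$ a map and its adjoint have the same rank, so
$$\operatorname{rk}e^*_\sigma=\operatorname{rk}e_\sigma\le\operatorname{rk}E_\sigma=\operatorname{rk}(pe^*)_\sigma .$$
As $P_\sigma$ is torsion-free, the inclusion $\ker e^*_\sigma\subset K_\sigma$ is therefore an equality. So for $k\in K_\sigma$ and $g\in P_\sigma$ we have $(k,eg)_\sigma=(e^*k,g)_\sigma=0$. Finally $e(P_\sigma)=i(E_\sigma)$, since $p$ is onto. ∎

**2.2 Corollary:** *If $\Delta$ is quasi-convex, then $\langle f,g\rangle=\int_\Sigma i(f)\,i(g)$ is a dual pairing $E_\Delta\times E_{(\Delta,\partial\Delta)}\to A[-2n]$.*

**Proof:** Taking sections in 2.1 gives
$$A_\Sigma=i(E_\Delta)\oplus K_\Delta,\qquad A_{(\Sigma,\partial\Sigma)}=i(E_{(\Delta,\partial\Delta)})\oplus K_{(\Delta,\partial\Delta)} .$$
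Graded direct summands of free modules are free. Since $\int_\Sigma fg=\sum_{\sigma\in\Delta^n}(f|_\sigma,g|_\sigma)_\sigma$, the dual pairing of 1.3 is block diagonal for these decompositions. Hence each block is a dual pairing. ∎

A normalized $i$ exists by 0.1(a), so part (a) of the Main Theorem is proved.

## 3. The Intersection Product

We now use the following theorem of Karu [Ka₁], for $m<n$ only.

**Hard Lefschetz Theorem:** *Let $\psi$ be a strictly convex piecewise linear function on a complete fan $\Lambda$ of dimension $m$, and put $IH(\Lambda):=\overline E_\Lambda$. Then $\psi^k:IH^{m-k}(\Lambda)\to IH^{m+k}(\Lambda)$ is bijective for all $k>0$.*

It implies that property (R) characterizes the local pairings. Here $\Delta$ may be any fan in $V$.

**3.1 Definition:** *A* **residue form** *on $\mathcal E$ is a family of $A_\sigma$-bilinear maps $b_\sigma:E_\sigma\times E_\sigma\to h_\sigma^{-1}A_\sigma$ of degree $-2\dim\sigma$ such that*
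$$\operatorname{res}_\tau b_\sigma(f,g)=b_\tau(f|_\tau,g|_\tau)\qquad\text{for }\tau<_1\sigma .$$

By (R), every choice of $\Sigma$ and $i$ gives a residue form
$$\langle f,g\rangle_\sigma:=(i(f),i(g))_\sigma$$
with $\langle1,1\rangle_o=1$. It is symmetric, and non-degenerate by 2.1.

**3.2 Theorem:** *A residue form $b$ is determined by the number $b_o(1,1)$.*

The proof uses the usual bound for the degrees of generators.

**3.3 Lemma:** *For $\sigma\neq o$, the module $E_\sigma$ is generated in degrees $<\dim\sigma$.*

**Proof:** Take $v$ in the relative interior of $\sigma$ and $T\in V_\sigma^*$ with $T(v)=1$. The projection to $W:=V_\sigma/\mathbb Rv$ maps the proper faces of $\sigma$ isomorphically onto the cones of a complete fan $\Lambda$. It carries $\mathcal E|_{\partial\sigma}$ to the intersection cohomology sheaf of $\Lambda$. It carries $T|_{\partial\sigma}$ to a piecewise linear function $\psi$, which is strictly convex because its epigraph is $\sigma$. Since $A_\sigma=S(W^*)[T]$,
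$$\overline E_\sigma\cong\overline E_{\partial\sigma}\cong IH(\Lambda)/\psi\, IH(\Lambda).$$
By Hard Lefschetz, this vanishes in degrees $>\dim W=\dim\sigma-1$. ∎

**Proof of 3.2:** Taking a difference, we may assume $b_o=0$. Let $\sigma\ne o$, and suppose inductively that $b_\tau=0$ for all facets $\tau$ of $\sigma$. Then the values of $b_\sigma$ have no residues, so they are polynomials. For homogeneous generators $f,g$ as in 3.3, the polynomial $b_\sigma(f,g)$ has degree $\deg f+\deg g-2\dim\sigma<0$. Hence $b_\sigma=0$. ∎

Part (b) of the Main Theorem follows.

**3.4 Corollary:** *(a) For quasi-convex $\Delta$, the pairing of 2.2 is independent of $\Sigma$ and $i$.*

*(b) Let $\pi:\hat\Delta\to\Delta$ be any refinement of a quasi-convex fan, with intersection cohomology sheaf $\hat{\mathcal E}$. Every normalized homomorphism $j:\mathcal E\to\pi_*\hat{\mathcal E}$ to the direct image satisfies $\langle jf,jg\rangle=\langle f,g\rangle$.*

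*(c) On any fan, a homomorphism $\varphi$ between two copies of $\mathcal E$ is determined by $\varphi_o$.*

**Proof:** (a) The pairing is the sum of the forms $\langle\,,\,\rangle_\sigma$ for $\sigma\in\Delta^n$, and these are unique by 3.2.

(b) Choose $\Sigma$ refining $\hat\Delta$, and a normalized homomorphism $\hat\imath$ from $\hat{\mathcal E}$ to the $\Sigma$-piecewise polynomials. By (a), we may compute the left side with $\hat\imath$ and the right side with $i=\pi_*(\hat\imath)\circ j$. The two integrals are then identical.

(c) By 0.1 we may identify the two copies. If $\varphi_o=0$, then $\langle\varphi f,g\rangle_\sigma$ is a residue form vanishing at $o$. It is zero by 3.2, and non-degeneracy gives $\varphi=0$. ∎

**3.5 Remark:** The bound 3.3 is also necessary for 3.2. Suppose that a homogeneous basis of $E_\sigma$, $\sigma\neq o$, had an element of degree $q\ge\dim\sigma$, with coordinate function $\xi$. Take $0\ne a\in A_\sigma$ of degree $2(q-\dim\sigma)$. Then $b_\sigma(f,g):=a\,\xi(f)\,\xi(g)$, with $b_\tau:=0$ on the proper faces, would be a non-zero residue form on the fan of faces of $\sigma$ with $b_o=0$.

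## 4. Comparison with the Dual Sheaf

For a perverse sheaf $\mathcal F$, Fieseler [Fi, 2.1] defines
$$(D\mathcal F)_\sigma:=\operatorname{Hom}(F_{(\sigma,\partial\sigma)},A_\sigma)\otimes\det V_\sigma^* .$$
We use $\omega_\sigma$ both to orient $\sigma$ and to replace the last factor by a shift of degrees. Each $\lambda\in(D\mathcal F)_\sigma$ extends uniquely to a map $F_\sigma\to h_\sigma^{-1}A_\sigma$. With these conventions, his restriction to a facet $\tau$ reads
$$\lambda|_\tau(g)=\operatorname{res}_\tau\lambda(\hat g),$$
where $\hat g\in F_\sigma$ extends $g\in F_{(\tau,\partial\tau)}$ and vanishes on the other facets. The choice of $\hat g$ is irrelevant, since $\lambda$ takes polynomial values on $F_{(\sigma,\partial\sigma)}$. We use only this definition. The next two corollaries do not need Hard Lefschetz.

**4.1 Corollary:** *On any fan, the maps $\theta_\sigma:f\mapsto\langle f,\cdot\,\rangle_\sigma$ define an isomorphism $\theta:\mathcal E\to D\mathcal E$.*

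**Proof:** Each $\theta_\sigma$ is bijective by 2.2, applied to the fan of faces of $\sigma$ in $V_\sigma$. By (R), these maps commute with restriction to facets. In particular, a composite of facet restrictions in $D\mathcal E$ does not depend on the chain of faces, so $D\mathcal E$ is a sheaf. ∎

To pass to arbitrary perverse sheaves we quote the decomposition theorem ([BBFK₁, 2.4], [BreLu₁, 5.3]): every perverse sheaf is a finite direct sum of shifts of simple sheaves ${}_\tau\mathcal L$, $\tau\in\Delta$. These are described as follows. The images $\sigma/\tau$ of the cones $\sigma\ge\tau$ form a fan $\Delta/\tau$ in $V/V_\tau$; let $\mathcal E'$ be its intersection cohomology sheaf. After splitting $V\cong V_\tau\oplus V/V_\tau$, the sheaf ${}_\tau\mathcal L$ has stalk $A_\tau\otimes_{\mathbb R}E'_{\sigma/\tau}$ at $\sigma\ge\tau$, with the restriction maps of $\mathcal E'$, and stalk $0$ elsewhere.

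**4.2 Corollary:** *If $\mathcal F$ is perverse, then $D\mathcal F$ is a perverse sheaf, and evaluation is an isomorphism $\mathcal F\to DD\mathcal F$. For quasi-convex $\Delta$, summation over the $n$-cones is an isomorphism*
$$(D\mathcal F)_\Delta\longrightarrow\operatorname{Hom}(F_{(\Delta,\partial\Delta)},A)\otimes\det V^* .$$
*Moreover, $D({}_\tau\mathcal L)\cong{}_\tau\mathcal L\otimes\det V_\tau^*$.*

**Proof:** First let $\mathcal F=\mathcal E$, and identify $D\mathcal E$ with $\mathcal E$ by $\theta$. Since the forms are symmetric, the evaluation map becomes $\theta$ again. The summation map becomes the isomorphism given by 2.2.

Next let $\mathcal F={}_\tau\mathcal L$, and give each $V_\sigma/V_\tau$ the quotient volume form. Then all the modules and maps in question arise from those for $\mathcal E'$ by applying $A_\tau\otimes_{\mathbb R}-$, with an extra factor $\det V_\tau^*$ in the dual. If $\Delta$ is quasi-convex, so is $\Delta/\tau$, because near a relative interior point of $\tau$ the support $|\Delta|$ is the product of $V_\tau$ and $|\Delta/\tau|$. So this case follows from the first.

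The general case follows, because the constructions commute with shifts and finite direct sums. ∎

The intersection product of [Fi] is obtained from the isomorphism $\mathcal E\to D\mathcal E$ that sends $1\in E_o$ to its dual element, followed by summation. By 3.4(c) that isomorphism is $\theta$, so the product is the pairing of the Main Theorem.

The construction of [BBFK₁] starts instead from a bilinear sheaf map $\mu:\mathcal E\times\mathcal E\to\mathcal E$ extending the multiplication of $E_o=\mathbb R$. This is followed by the evaluation map $\langle1,\cdot\,\rangle$, where $1$ is the global section of degree $0$ extending $1\in E_o$. Now $\langle1,\mu(f,g)\rangle_\sigma$ is a residue form with value $1$ at the zero cone. By 3.2 it equals $\langle f,g\rangle_\sigma$, so this construction gives the same product for every $\mu$.
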